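\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

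\begin{document}

\title{Large deviations of fully local monotone stochastic partial differential equations without compactness or global coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$du^\eps_t=A(t,u^\eps_t)dt+\eps B(t,u^\eps_t)dW_t,\qquad u^\eps_0=x\in H,$$
in a Gelfand triple $V\subseteq H\subseteq V^*$. The space $V$ is reflexive, its embedding need not be compact, and $B$ may depend on the gradient of the solution. Besides hemicontinuity we assume only two inequalities, one of fully local monotone type and one of coercive type, in some $H$-neighbourhood of each point.

We construct a unique maximal solution and prove that the small noise large deviation principle (LDP) holds \emph{if and only if} the skeleton equation does not explode. The estimates are uniform in the initial value. In particular, the compact embedding can be dropped from the LDP of Pan, Shang, Zhai and Zhang, and from the underlying well-posedness theorem. The result also contains the LDP in the critical variational setting, where it removes the assumptions of global well-posedness and of a priori bounds for the stochastic equation. An example shows that the growth exponent in the monotonicity condition cannot be increased.
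\end{abstract}

\tableofcontents

\section{Introduction}

Let $V\subseteq H\subseteq V^*$ be a Gelfand triple. Here $H$ is a separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and $V$ is a reflexive Banach space, continuously and densely embedded in $H$. The duality is written $\la\cdot,\cdot\ra$. \emph{The embedding is never assumed to be compact.} Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, carried by a stochastic basis $(\Omega,\mathcal F,\mathcal F_t,\PP)$ with the usual conditions. Fix $T>0$ and Borel maps
$$A:[0,T]\times V\to V^*,\qquad B:[0,T]\times V\to L_2(U,H).$$
We study the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du^\eps_t=A(t,u^\eps_t)dt+\eps B(t,u^\eps_t)dW_t,\qquad u^\eps_0=x\in H,
\end{equation}
and, for $h\in L^2([0,T],U)$, its skeleton equation
\begin{equation}\label{skel}
dY_t=A(t,Y_t)dt+B(t,Y_t)h_tdt,\qquad Y_0=x.
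\end{equation}

The variational theory of (\ref{spde}) goes back to Pardoux \cite{P} and to Krylov and Rozovskii \cite{KR}. Liu and R\"ockner \cite{LR1} allowed the condition
\begin{equation}\label{flm}
2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_{L_2}^2\le[f(t)+\rho(u)+\eta(v)]\,|u-v|^2
\end{equation}
with $\rho=0$ or $\eta=0$; see \cite{NS} and \cite[Section 3.2]{GG} for gradient noise in that case. The fully local monotone case, in which both functions are present, was solved by R\"ockner, Shang and Zhang \cite{RSZ} for compact embeddings.

Large deviations for monotone equations were obtained in \cite{RZ,L}. Our starting point is the paper of Pan, Shang, Zhai and Zhang \cite{PSZZ}, which proves the LDP in $C([0,T],H)$ for fully local monotone coefficients. It assumes a compact embedding and global coercivity. It treats two cases, neither containing the other: either $B$ is continuous on $H$, or $B$ depends on the gradient and $\rho$ has subcritical growth. Jump noise without gradient dependence is studied in \cite{KM}.

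A second line of work uses the critical variational setting of \cite{AV,BGV}. There $V$ is a Hilbert space, the principal part is uniformly parabolic, and the nonlinearities are locally Lipschitz. Theewis and Veraar \cite{TV} proved the LDP in this setting with gradient noise and without compactness. Theewis \cite{Th} then replaced coercivity by three assumptions: global well-posedness of (\ref{spde}), an a priori bound for (\ref{skel}), and a bound in probability for all controlled stochastic equations. These results do not reach degenerate operators such as the $p$-Laplacian.

The purpose of this paper is to prove one theorem that contains both lines and gives a necessary and sufficient condition. Our hypotheses are hemicontinuity and two inequalities, (H2) and (H3) below, which need only hold near each point of $H$. We show the following.
\begin{itemize}
\item Equation (\ref{spde}) has a unique maximal solution (Theorem \ref{wp}). Under global coercivity the solution is global, so well-posedness under (\ref{flm}) does not require a compact embedding.
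\item The LDP holds if and only if (\ref{skel}) does not explode (Theorem \ref{main}). Nothing global is assumed about the stochastic equation. Under strong monotonicity the LDP holds in $C([0,T],H)\cap L^\alpha([0,T],V)$.
\item The bounds are uniform in $x$, and they remain valid below the least energy of an exploding control (Theorem \ref{unif}). Under the hypotheses of either main theorem of \cite{PSZZ}, with compactness deleted, they are uniform on bounded sets (Corollary \ref{cor}).
\end{itemize}

Two ideas replace compactness. The first is that full local monotonicity and coercivity together imply \emph{one-sided} local monotonicity on balls of $H$ (Lemma \ref{ball}). The second is a Cauchy estimate for a scheme with delayed noise. Its weight is a product of two factors, one for each approximation, so that iterated weak limits can be taken (Proposition \ref{approx}).

Several other ingredients are borrowed. Exponential weights are used as in \cite{LR1}, delays as in the Carath\'eodory--Tonelli scheme, and constant test functions as in B\'enilan's integral solutions \cite{Be}. Limits are identified by Minty's argument. The passage to large deviations is a form of the weak convergence method \cite{BD,MSZ}, written with F\"ollmer's drift \cite{Fo}.

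Section 2 recalls what we need about large deviations. Section 3 (Part A) treats well-posedness and Section 4 (Part B) the LDP. Section 5 contains applications and two counterexamples.

We use the following conventions. The letters $c,C$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the norms of $U$ and $L_2(U,H)$, and often omit the argument $t$. The open ball of $H$ with centre $x$ and radius $r$ is $\BB(x,r)$. We fix $\alpha\in(1,\infty)$ and put $\alpha'=\alpha/(\alpha-1)$ and $\JJ(h)=\frac12\int_0^T\|h_t\|^2dt$. Since $H$ is dense in $V^*$, the space $V$ is separable. We fix an orthonormal basis $\{e_i\}\subseteq V$ of $H$ whose span is dense in $V$, and put $H_n=\operatorname{span}\{e_1,\dots,e_n\}$, $P_n=\sum_{i\le n}\la\cdot,e_i\ra e_i$ and $P_n^\perp=I-P_n$.

\section{Large Deviation Principle}

\begin{definition}
Let $(\mathcal S,\rho)$ be a Polish space. A {\bf rate function} is a map $I:\mathcal S\to[0,\infty]$ whose level sets $\Phi(s)=\{I\le s\}$, $s<\infty$, are compact. Random variables $X^\eps$ in $\mathcal S$ satisfy the {\bf LDP} with rate function $I$ if, for open $G$ and closed $F$,
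$$\liminf_{\eps\to0}\eps^2\log\PP(X^\eps\in G)\ge-\inf_GI,\qquad\limsup_{\eps\to0}\eps^2\log\PP(X^\eps\in F)\le-\inf_FI.$$
\end{definition}

We use the criterion of Freidlin and Wentzell \cite[Chapter 3, Theorem 3.3]{FW}. If $I$ is a rate function, the LDP holds provided that for all $N,\eta,\gamma>0$ and all sufficiently small $\eps$,
\begin{align}
\PP\big(\rho(X^\eps,\phi)<\eta\big)&\ge e^{-(I(\phi)+\gamma)/\eps^2},&&\phi\in\Phi(N),\label{low}\\
\PP\big(\rho(X^\eps,\Phi(s))\ge\eta\big)&\le e^{-(s-\gamma)/\eps^2},&&0\le s\le N.\label{up}
\end{align}
See \cite{Sa} for uniform versions of these bounds. The next lemma is a version of F\"ollmer's construction.

\begin{lemma}\label{foll}
Let $\mathcal F_t$ be the augmented filtration of $W$. Let $E\in\mathcal F_T$ with $\PP(E)>0$, and let $\beta\in(0,1)$. There are a probability $\QQ\sim\PP$ and a progressive process $\theta$ such that $\tilde W=W-\int_0^\cdot\theta\,dt$ is a cylindrical Wiener process under $\QQ$, and
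$$\QQ(E)\ge1-\beta,\qquad\EE_\QQ\JJ(\theta)\le-\log\PP(E).$$
\end{lemma}

\pf Let $d\QQ=Z\,d\PP$ with $Z=\beta+(1-\beta)\one_E/\PP(E)$, so that $\beta\le Z\le1/\PP(E)$. By martingale representation, $Z_t=\EE[Z|\mathcal F_t]$ satisfies $dZ_t=Z_t(\theta_t,dW_t)$ with $\theta$ square integrable under $\PP$, hence under $\QQ$. Apply Girsanov's theorem and take the $\QQ$-expectation of $\log Z=\int_0^T(\theta,d\tilde W)+\JJ(\theta)$. \qed

\section{Part A: well-posedness}

\subsection{Hypotheses and Main Results}

The following condition is assumed throughout the paper.
\begin{itemize}
\item[{\bf(H1)}] (Hemicontinuity) For a.e.\ $t$ and all $u,v,w\in V$, the function $\lambda\mapsto\la A(t,u+\lambda v),w\ra$ is continuous on $\RR$.
\end{itemize}
For $\delta>0$ put
$$m_\delta(u,v)=2\la A(u)-A(v),u-v\ra+\delta\|B(u)-B(v)\|^2 .$$

\begin{definition}
An open ball $\BB$ of $H$ is {\bf$\delta$-good} if there are $c,C>0$ and $f\in L^1([0,T],\RR_+)$ such that, for a.e.\ $t$ and all $u,v\in V\cap\BB$,
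\begin{itemize}
\item[{\bf(H2)}] $m_\delta(u,v)\le\big(f(t)+C\|u\|_V^\alpha+C\|v\|_V^\alpha\big)|u-v|^2$,
\item[{\bf(H3)}] $2\la A(u),u-v\ra+\delta\|B(u)\|^2\le f(t)-c\|u\|_V^\alpha+C\|v\|_V^\alpha$.
\end{itemize}
The union of all $\delta$-good balls is denoted by $\OO_\delta$. A ball is {\bf good} if it is $\delta$-good for some $\delta$.
\end{definition}

The open sets $\OO_\delta$ increase as $\delta$ decreases. There is no separate growth hypothesis. The usual global setting corresponds to the following special case.
\begin{itemize}
\item[{\bf(G)}] There are $\delta>0$ and $f\in L^1([0,T],\RR_+)$ such that every ball is $\delta$-good and $2\la A(u),u\ra+\delta\|B(u)\|^2\le f(t)(1+|u|^2)$ for a.e.\ $t$ and all $u\in V$.
\end{itemize}

\begin{remark}\label{source}\rm
The hypotheses of each of Theorems 3.5 and 4.3 of \cite{PSZZ} imply (G). Indeed, for some $\delta>0$ they include (H2) on every ball, the bound $\|A(u)\|_{V^*}^{\alpha'}\le f+C\|u\|_V^\alpha$ on every ball, and
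$$2\la A(u),u\ra+\delta\|B(u)\|^2\le f(1+|u|^2)-c\|u\|_V^\alpha .$$
Young's inequality applied to $\la A(u),v\ra$ then gives (H3). Conditions (H5) and (H5*) of \cite{PSZZ} and the restriction $\theta<\alpha$ in (H2*) there are not needed. In the same way, (H1)--(H4) of \cite{RSZ} imply (G) with $\delta=1$.
\end{remark}

A \emph{local solution} of (\ref{spde}) is a pair $(u,\tau)$ with these properties: $\tau\le T$ is a stopping time; $u$ is a continuous adapted process on $[0,\tau]$ with values in $\OO_{\eps^2}$; and almost surely $u\in L^\alpha([0,\tau],V)$ and the integrated equation holds in $V^*$ on $[0,\tau]$. The integrals exist by (\ref{growth}) below. Solutions of all other equations are understood in the same class of paths.

\begin{theorem}\label{wp}
Let $\eps>0$ and $x\in\OO_{\eps^2}$. On any stochastic basis there are a stopping time $\zeta$ with values in $(0,T]\cup\{\infty\}$ and a process $u^\eps$ on $[0,T]\cap[0,\zeta)$ with the following properties.
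\begin{itemize}
\item[(i)] There are local solutions $(u^\eps,\tau_k)$ with $\tau_k\uparrow\zeta\wedge T$, and $\tau_k=T$ for large $k$ on $\{\zeta=\infty\}$.
\item[(ii)] Every local solution $(u,\tau)$ satisfies $\tau<\zeta$ and $u=u^\eps$ on $[0,\tau]$ almost surely.
\item[(iii)] On $\{\zeta\le T\}$ the path of $u^\eps$ lies in no compact subset of $\OO_{\eps^2}$.
\end{itemize}
If (G) holds and $\eps^2\le\delta$, then $\zeta=\infty$ almost surely.
\end{theorem}

By (ii), $u^\eps$ is adapted to the augmented filtration of $W$. The theorem is proved in Subsections 3.4 and 3.5.

\subsection{Preliminary estimates}

A \emph{weight} is a function $\Lambda(u)=\Lambda(t,u)=f(t)+C\|u\|_V^\alpha$ with $1\le f\in L^1([0,T])$ and $C\geq1$. Inequalities between the coefficients are meant for a.e.\ $t$.

\begin{lemma}\label{ball}
Let $\BB(x,2r)$ be $\delta$-good. There are $c>0$ and a weight $\Lambda$ such that, for $u,v\in V\cap\BB(x,r)$ and $w\in V$,
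\begin{gather}
|\la A(u),w\ra|\le\Lambda(u)|w|+\Lambda(u)^{1/\alpha'}\|w\|_V,\qquad\|B(u)\|^2\le\Lambda(u),\label{growth}\\
m_\delta(u,v)\le\Lambda(v)-c\|u\|_V^\alpha,\label{coer}\\
m_\delta(u,v)\le\Lambda(v)|u-v|^2.\label{onesided}
\end{gather}
Moreover, on $V\cap\BB(x,r)$ with the norm of $V$, the map $A(t,\cdot)$ is demicontinuous and $B(t,\cdot)$ is continuous.
\end{lemma}

\pf Taking $v=u$ in (H3) gives the bound for $B$. Put $\lambda=1+f+\|u\|_V^\alpha$. If $|w|\le r$ and $\|w\|_V^\alpha\le\lambda$, then (H3) with $v=u\pm w$ gives $|\la A(u),w\ra|\le C\lambda$. Homogeneity in $w$ yields (\ref{growth}). Next,
\begin{equation}\label{split}
m_\delta(u,v)=\big[2\la A(u),u-v\ra+\delta\|B(u)\|^2\big]-2\la A(v),u-v\ra-2\delta(B(u),B(v))_{L_2}+\delta\|B(v)\|^2 .
\end{equation}
By (\ref{growth}) and Young's inequality, the last three terms add up to at most $\eta\Lambda(u)+C_\eta\Lambda(v)$ for any $\eta>0$. With (H3) this proves (\ref{coer}), after enlarging $\Lambda$.

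If $c\|u\|_V^\alpha\ge\Lambda(v)$, then $m_\delta(u,v)\le0$ by (\ref{coer}). Otherwise (H2) gives $m_\delta(u,v)\le C\Lambda(v)|u-v|^2$. This proves (\ref{onesided}), after a further enlargement.

Finally let $u_n\to u$ in $V$. By (\ref{growth}), $A(u_n)$ is bounded in $V^*$, so (H2) gives $B(u_n)\to B(u)$. Any weak limit point $a$ of $A(u_n)$ satisfies $2\la a-A(v),u-v\ra\le\Lambda(v)|u-v|^2$. Take $v=u-\lambda w$, divide by $\lambda$ and let $\lambda\downarrow0$. By (H1), $a=A(u)$. \qed

By the Hahn--Banach theorem, (\ref{growth}) gives a decomposition
\begin{equation}\label{dec}
A(u)=A_1(u)+A_2(u),\qquad\|A_1(u)\|_{V^*}\le2\Lambda(u)^{1/\alpha'},\qquad|A_2(u)|\le2\Lambda(u).
\end{equation}
The factor $2$ allows $A_2(u)$ to be chosen as the first admissible element of a dense sequence in $H$, so the decomposition is measurable. Thus our drifts belong to
$$\mathcal X=L^{\alpha'}(V^*)+L^1(H).$$

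A \emph{$\delta$-cell} is a finite union $D=\bigcup_i\BB(x_i,r_i)$ such that $\BB(x_i,s_i)$ is $\delta$-good for some $s_i>4r_i$. We write $D'\Subset D$ if $\dist(D',H\setminus D)>0$. Every $\delta$-cell $D'$ satisfies $D'\Subset D$ for some $\delta$-cell $D$. The set $\OO_\delta$ is the union of an increasing sequence of $\delta$-cells, and each compact subset of $\OO_\delta$ lies in one of them. If all balls are $\delta$-good, all balls are $\delta$-cells.

\begin{lemma}\label{cell}
Let $D$ be a $\delta$-cell. There is a weight $\Lambda$ such that (\ref{growth}) holds on $V\cap\bar D$ and the function
$$d(u,v)=\big(\Lambda(u)+\Lambda(v)\big)|u-v|^2-m_\delta(u,v)$$
satisfies, for $u,v\in V\cap\bar D$,
\begin{gather}
\tfrac12\big(\Lambda(u)+\Lambda(v)\big)|u-v|^2\le d(u,v)\le C\big(\Lambda(u)+\Lambda(v)\big),\label{d1}\\
\Lambda(u)\le C\big(\Lambda(v)+d(u,v)\big).\label{d2}
\end{gather}
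In particular $|m_\delta|\le d$. For each sufficiently large $\ell$ there is $f_\ell\in L^1([0,T])$ such that
\begin{equation}\label{lyap}
2\la A(u),P_\ell^\perp u\ra+\delta\|B(u)\|^2\le f_\ell-c\|u\|_V^\alpha,\qquad u\in V\cap\bar D.
\end{equation}
\end{lemma}

\pf Apply Lemma \ref{ball} on each $\BB(x_i,2r_i)$. This gives (\ref{growth}), and hence $|m_\delta(u,v)|\le C(\Lambda(u)+\Lambda(v))$ on $\bar D$. Put $r_0=\min_ir_i$. If $|u-v|<r_0$, both points lie in one ball $\BB(x_i,2r_i)$, where (H2) applies. If $|u-v|\ge r_0$, the preceding bound implies an inequality of the form (H2). So (\ref{d1}) holds for a large enough weight.

Inequality (\ref{d2}) follows from (\ref{coer}) if $|u-v|<r_0$, and from (\ref{d1}) otherwise. Finally, if $|P_\ell^\perp x_i|<r_i$ and $|u-x_i|\le r_i$, then $P_\ell u\in\BB(x_i,2r_i)$. Use (H3) with $v=P_\ell u$, noting that $\|P_\ell u\|_V\le C_\ell|u|$. \qed

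We shall use Doob's approximation by step functions \cite[Lemma 4.2.6]{LR2}. If a measurable process $u$ belongs to $L^\alpha(\Omega\times[0,T],V)$, there are deterministic partitions with mesh tending to zero such that $u\in V$ a.s.\ at the interior nodes, and the step functions $u^-$ and $u^+$ built from the left and right interior nodes converge to $u$ in that space.

The next formula goes back to Pardoux \cite{P}. We include the short argument, which follows \cite{KR}, because the drift has a component in $L^1(H)$.

\begin{lemma}\label{ito}
(a) If $u\in L^\alpha([0,\tau],V)\cap L^\infty([0,\tau],H)$ and $u'\in\mathcal X$, then $u\in C([0,\tau],H)$, and $|u|^2$ is absolutely continuous with derivative $2\la u',u\ra$.

(b) Let $u_t=x+\int_0^ta\,ds+M_t$, with $M=\int_0^\cdot G\,dW$, be adapted and continuous in $H$ up to a stopping time $\tau$. Suppose that a.s.\ $u\in L^\alpha(V)$, $a\in\mathcal X$ and $G\in L^2(L_2(U,H))$ on $[0,\tau]$. Then
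$$|u_t|^2=|x|^2+\int_0^t\big(2\la a,u\ra+\|G\|^2\big)ds+2\int_0^t(u,G\,dW),\qquad t\le\tau.$$
\end{lemma}

\pf (a) Extend $u$ by reflection and mollify in time. The mollifications $u_n$ are bounded in $L^\infty(H)$ and converge in $L^\alpha(V)$, and $u_n'\to u'$ in $\mathcal X$. Hence $|u_n-u_m|^2\to0$ in $W^{1,1}$, and we may pass to the limit in the formula for $u_n$.

(b) By stopping we may assume that $\int_0^\tau\|u\|_V^\alpha$ is bounded. Take Doob's partitions for $u\one_{[0,\tau]}$. Fix $t$, work on $\{t<\tau\}$, and let $t_1<\dots<t_J$ be the nodes in $(0,t)$. With $\Delta_j$ denoting increments and $\Sigma=\sum_j|\Delta_ju-\Delta_jM|^2$,
$$|u_{t_J}|^2-|u_{t_1}|^2=2\int_{t_1}^{t_J}\la a,u^+\ra ds+2\sum_j(u_{t_j},\Delta_jM)+\sum_j|\Delta_jM|^2-\Sigma .$$
Since $u^\pm\to u$ in $L^\alpha(V)$ and uniformly in $H$, the first three terms on the right converge in probability to the required ones. Splitting $\Delta_jM$ by $P_k$ gives
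$$\Sigma\le2\int_{t_1}^{t_J}\la a,u^+-u^-\ra ds+2\|a\|_{L^1(V^*)}\max_j\|P_k\Delta_jM\|_V+\sum_j|P_k^\perp\Delta_jM|^2 .$$
The right side tends in probability to $\int_0^t\|P_k^\perp G\|^2ds$, which is small for large $k$. So $\Sigma\to0$. Continuity extends the formula to all $t\le\tau$. \qed

\begin{lemma}\label{apriori}
Let $D$ be a $\delta$-cell. Let $u$ take values in $\bar D$ and satisfy $du=(A(u)+B(u)h)dt+G\,dW$ up to a stopping time $\tau\le T$. Assume that $\frac12\int_0^\tau\|h\|^2\le N$ and $\int_0^t\|G\|^2\le\delta_1\int_0^t\|B(u)\|^2$ for $t\le\tau$, where either $\delta_1=\delta/2$, or $\delta_1=\delta$ and $h=0$. Then
$$\EE\Big(\int_0^\tau\Lambda(u)dt\Big)^2\le C_{D,N}.$$
\end{lemma}

\pf Apply It\^o's formula to $|P_\ell^\perp u|^2=|u|^2-|P_\ell u|^2$. We have $2(B(u)h,P_\ell^\perp u)\le\frac\delta2\|B(u)\|^2+C\|h\|^2$. Thus (\ref{lyap}) gives
$$c\int_0^t\Lambda(u)ds\le C+M_t,\qquad t\le\tau,$$
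where $M$ is a local martingale with $M_0=0$ and $\la M\ra_t\le C\int_0^t\Lambda(u)ds$. Localization gives $\EE\int_0^\tau\Lambda(u)\le C$. Hence $\EE M_\tau^2\le C$, and the claim follows. \qed

\begin{lemma}\label{gron}
Let $S\ge0$ satisfy $dS=(KS-q+\varrho)dt+dM$ on $[0,\tau]$, with $S_0=0$. Here $K,q\ge0$ and $\varrho$ are progressive and a.s.\ integrable, and $M$ is a continuous local martingale. For $\eta,L>0$,
$$\PP\Big(\sup_{t\le\tau}\Big[S_t+\int_0^tq\Big]\ge\eta\Big)\le\PP\Big(\int_0^\tau K>L\Big)+\frac{e^L}{\eta}\,\EE\int_0^\tau\varrho^+ .$$
\end{lemma}

\pf Put $\gamma_t=\exp(-\int_0^tK)$. The nonnegative process $\gamma_tS_t+\int_0^t\gamma q$ equals $\int_0^t\gamma\varrho$ plus a local martingale. By Fatou's lemma, its expectation at any stopping time $\sigma\le\tau$ is at most $\EE\int_0^\tau\varrho^+$. Let $\sigma$ be the first time at which $S+\int_0^\cdot q$ reaches $\eta$, or $\tau$ if there is none. \qed

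The last lemma is the form of Minty's argument that we need.

\begin{lemma}\label{minty}
Let $D'\Subset D$ be $\delta$-cells and let $S\subseteq\Omega\times[0,T]$ be measurable. Integrals are over $S$, with respect to $\PP\otimes dt$. Suppose that $u_k:S\to V\cap\overline{D'}$ converge to $u$ in measure in $H$, and that $\{\Lambda(u_k)\}$ is uniformly integrable. Then, along a subsequence:
\begin{itemize}
\item $u_k\wto u$ in $L^\alpha(V)$ and $B(u_k)\wto\mathcal B$ in $L^2(L_2(U,H))$;
\item $\int\la A(u_k),v\ra\to\int\la\mathcal A,v\ra$ for all $v\in L^\alpha(V)\cap L^\infty(H)$, where $\mathcal A\in\mathcal X$;
\item the limit $\Delta=\lim_k\int\big[2\la A(u_k),u_k\ra+\delta\|B(u_k)\|^2\big]-\int\big[2\la\mathcal A,u\ra+\delta\|\mathcal B\|^2\big]$ exists.
\end{itemize}
For $v\in L^\alpha(V)$ with values in $\bar D$,
\begin{equation}\label{mlim}
\lim_k\int m_\delta(u_k,v)=\Delta+\int\big[2\la\mathcal A-A(v),u-v\ra+\delta\|\mathcal B-B(v)\|^2\big].
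\end{equation}
If $\Delta=0$, then $\mathcal A=A(u)$ and $\mathcal B=B(u)$.
\end{lemma}

\pf The subsequence exists by reflexivity and by the Dunford--Pettis theorem in $L^1(H)$, applied to $A_2(u_k)$. Formula (\ref{mlim}) follows by expanding $m_\delta$.

Let $\Delta=0$. Take $v=u-\lambda\phi$ with $\phi\in L^\infty(S,V)$ and $\lambda\ge0$ small. Uniform integrability gives $\int(\Lambda(u_k)+\Lambda(v))|u_k-u|^2\to0$. So the left side of (\ref{mlim}) is at most $C\lambda^2$, by (\ref{d1}). The choice $\lambda=0$ gives $\mathcal B=B(u)$. Now divide by $\lambda$ and let $\lambda\downarrow0$. By (H1), (\ref{growth}) and dominated convergence, $\int\la\mathcal A-A(u),\phi\ra\le0$ for every $\phi$. \qed

\subsection{Skeleton equations}

We add a finite-dimensional forcing to the skeleton equation, since this will be needed for the SPDE. Solving an equation \emph{until it leaves $D$} means solving it on $[0,\tau]$, where $\tau=\inf\{t:u_t\notin D\}\wedge T$.

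\begin{proposition}\label{det}
Let $D$ be a $\delta$-cell and $x\in D$. For $h\in L^2([0,T],U)$ and $Z\in C([0,T],H_n)$ with $Z_0=0$, the equation
$$u_t=x+\int_0^t\big(A(u_s)+B(u_s)h_s\big)ds+Z_t$$
has a unique solution until it leaves $D$. The stopped solution, as an element of $C([0,T],H)$, is a Borel and nonanticipating function of $(h,Z)$.
\end{proposition}

\pf We repeatedly use
\begin{equation}\label{young}
2(bh,w)\le\delta\|b\|^2+\delta^{-1}\|h\|^2|w|^2,\qquad b\in L_2(U,H),\ w\in H.
\end{equation}
Uniqueness follows from Lemma \ref{ito}(a), (\ref{d1}), (\ref{young}) and Gronwall's inequality.

\smallskip\emph{Step 1: reduction to local existence.} Suppose that a solution stays in $D$ on $[0,t^*)$. Take $\ell\ge n$ large, so that $P_\ell^\perp Z=0$. The chain rule for $|P_\ell^\perp u|^2$, with (\ref{lyap}) and (\ref{young}), gives $u\in L^\alpha([0,t^*],V)$. By (\ref{dec}) and Lemma \ref{ito}(a) applied to $u-Z$, the solution extends continuously to $t^*$. It therefore suffices to solve for a short time from any initial time, which we take to be $0$.

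Put $F(t,v)=A(t,v+Z_t)+B(t,v+Z_t)h_t$. We must solve $u'=F(u)$, $u_0=x$. Choose $r$ such that $\BB(x,6r)$ is $\delta$-good, and shorten the time interval so that $|Z_t|\le r$. By (\ref{young}), $\BB(x,5r)$ is good for the pair $(F,0)$, and $F$ is hemicontinuous there by Lemma \ref{ball}. Apply Lemma \ref{ball} to $(F,0)$. We obtain a weight $\Lambda$ such that, for $u,v\in V\cap\BB(x,r)$,
\begin{equation}\label{dhat}
\begin{gathered}
\hat d(u,v):=\Lambda(v)|u-v|^2-2\la F(u)-F(v),u-v\ra\ge0,\\
c\|u\|_V^\alpha\le\Lambda(v)+\hat d(u,v).
\end{gathered}
\end{equation}

\emph{Step 2: Galerkin approximation.} By Carath\'eodory's theorem, the equation $u_k'=P_kF(u_k)$, $u_k(0)=P_kx$, has a local solution for large $k$. Fix $y\in\bigcup_kH_k$ with $|y-x|<r/8$. For large $k$, (H3) gives
$$|u_k(t)-y|^2+c\int_0^t\|u_k\|_V^\alpha ds\le|x-y|^2+\int_0^t\Lambda(y)ds$$
as long as $u_k\in\BB(x,r)$. So there is $T_0>0$ such that these $u_k$ exist on $[0,T_0]$, stay in $\BB(x,r/2)$, and are bounded in $L^\alpha(V)$.

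By (\ref{growth}), the functions $|u_k|^2$ and $(u_k,e_i)$, for each $i$, have variation bounded uniformly in $k$. Helly's theorem gives a subsequence such that, for every $t\le T_0$,
$$u_k(t)\wto u(t)\ \text{ in }H,\qquad|u_k(t)-u(t)|^2\to e(t).$$
Also $u_k\wto u$ in $L^\alpha(V)$, the function $e$ is bounded, and $e(0)=0$. Note that $|u_k(t)-y|^2\to e(t)+|u(t)-y|^2$ for all $y\in H$.

\smallskip\emph{Step 3: strong convergence.} Let $\eta>0$ be small. There are a partition $0=t_0<\dots<t_J=T_0$ and points $y_j\in\BB(x,r)\cap\bigcup_kH_k$ such that the step function $v=\sum_{j<J}y_j\one_{[t_j,t_{j+1})}$ satisfies
$$\|v-u\|_{L^\alpha([0,T_0],V)}\le\eta,\qquad\sum_{j<J}|u(t_j)-y_j|^2\le\eta .$$
To see this, first choose $y_0$ close to $x$ in $H$, then a fine Doob partition, and then $y_j$ close to $u(t_j)$ in $V$ for $j\ge1$. For large $k$ we have, on $(t_j,t_{j+1})$,
$$\frac{d}{dt}|u_k-y_j|^2+\hat d(u_k,v)=2\la F(v),u_k-v\ra+\Lambda(v)|u_k-v|^2 .$$
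Integrate, let $k\to\infty$ and sum over $j$. For every $t\le T_0$ this gives
\begin{equation}\label{defect}
e(t)+\limsup_k\int_0^t\hat d(u_k,v)ds\le\eta+\int_0^t\big[2\la F(v),u-v\ra+\Lambda(v)\big(e+|u-v|^2\big)\big]ds .
\end{equation}
As $\eta\to0$, we have $\Lambda(v)\to\Lambda(u)$ in $L^1$, and $|u-v|\to0$ boundedly in measure. By (\ref{growth}), the right side of (\ref{defect}) tends to $\int_0^t\Lambda(u)e\,ds$. Gronwall's inequality gives $e=0$.

Now (\ref{defect}) shows that $\limsup_k\int_0^{T_0}\hat d(u_k,v)$ can be made arbitrarily small. By (\ref{dhat}), $\{\|u_k\|_V^\alpha\}$ is uniformly integrable. Apply Lemma \ref{minty} to $(F,0)$ and the cells $\BB(x,r/2)\Subset\BB(x,r)$. Then $u(t)=x+\int_0^t\mathcal A\,ds$, so $u$ is continuous in $H$, and by the chain rule
$$\Delta=\lim_k\big(|u_k(T_0)|^2-|P_kx|^2\big)-\big(|u(T_0)|^2-|x|^2\big)=0 .$$
Hence $\mathcal A=F(u)$.

\smallskip\emph{Step 4: measurability.} The Borel sets of $V$ are Borel in $H$, by the Lusin--Souslin theorem. Testing the equation against the $e_i$ at rational times shows that the graph of the stopped solution map is Borel. A map between Polish spaces with Borel graph is Borel \cite[Theorem 14.12]{Ke}. The map is nonanticipating by uniqueness. \qed

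\subsection{The proof of the main result: part one}

In this subsection and the next, $\delta=\eps^2$, and $D_0\Subset D_1\Subset D_2$ are $\delta$-cells with $x\in D_0$. The functions $\Lambda$ and $d$ are those of $D_2$. We write $\mathbb L^2=L^2(\Omega\times[0,T],L_2(U,H))$. We first solve the equation up to a small error in the noise coefficient.

\begin{proposition}\label{approx}
For each $\eta>0$ there are an adapted process $u$ and a progressive process $G$ such that $du=A(u)dt+G\,dW$, $u_0=x$, until $u$ leaves $D_1$, at time $\theta$, and
$$\int_0^t\|G\|^2ds\le\delta\int_0^t\|B(u)\|^2ds\quad(t\le\theta),\qquad\EE\int_0^\theta\|G-\eps B(u)\|^2ds<\eta .$$
\end{proposition}

\pf Fix $\lambda\in(0,\eps)$. Extend functions of time by zero outside $[0,T]$, and put $(\Pi_n\phi)(t)=P_n\phi(t-T/n)$. The operator $\Pi_n$ is a contraction of $L^2([0,t],L_2(U,H))$ for every $t\le T$. Both $\Pi_n$ and $\Pi_n^*$ converge strongly to the identity. Define $u_n$, until it leaves $D_2$ at time $\tau_n$, by
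$$u_n(t)=x+\int_0^tA(u_n)ds+\lambda\int_0^tg_n\,dW,\qquad g_n=\Pi_nb_n,\qquad b_n=\one_{[0,\tau_n]}B(u_n).$$
This is done successively on intervals of length $T/n$, by Proposition \ref{det}: on each interval the $H_n$-valued stochastic integral is determined by the earlier intervals. By Lemma \ref{apriori},
\begin{equation}\label{mom}
\sup_n\EE\Big(\int_0^{\tau_n}\Lambda(u_n)dt\Big)^2<\infty .
\end{equation}
In particular $b_n$ and $g_n$ are bounded in $\mathbb L^2$. Introduce the nonincreasing processes
$$w_n(t)=\one_{[0,\tau_n]}(t)\exp\Big(-\int_0^t\Lambda(u_n)ds\Big),$$
and put $w=w_nw_m$ and $\sigma=\tau_n\wedge\tau_m$. Since $d\ge0$, It\^o's formula gives
$$\EE\big[w(\sigma)|u_n(\sigma)-u_m(\sigma)|^2\big]+\delta\,\EE\int_0^Tw\|b_n-b_m\|^2dt\le\lambda^2\,\EE\int_0^Tw\|g_n-g_m\|^2dt .$$
As $w$ is nonincreasing, $\int w\|g_n\|^2\le\int w\|b_n\|^2$, and the same holds for $m$. Expanding the squares, we obtain
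\begin{multline}\label{double}
\EE\big[w(\sigma)|u_n(\sigma)-u_m(\sigma)|^2\big]+(\delta-\lambda^2)\,\EE\int_0^Tw\|b_n-b_m\|^2dt\\
\le2\lambda^2\big[(w_nb_n,w_mb_m)_{\mathbb L^2}-(w_ng_n,w_mg_m)_{\mathbb L^2}\big].
\end{multline}

Pass to a subsequence along which $w_nb_n\wto z$ in $\mathbb L^2$. We claim that also $w_ng_n\wto z$. For bounded $\phi\in\mathbb L^2$,
$$(w_ng_n-w_nb_n,\phi)_{\mathbb L^2}=\big(b_n,\ w_n(\cdot+T/n)\,\Pi_n^*\phi-w_n\phi\big)_{\mathbb L^2}.$$
This tends to zero, because $\Pi_n^*\phi\to\phi$ and $\int_0^T|w_n(t+T/n)-w_n(t)|dt\le T/n$ by monotonicity. The claim follows.

Consequently, if first $m\to\infty$ and then $n\to\infty$, the bracket in (\ref{double}) tends to $\|z\|^2_{\mathbb L^2}-\|z\|^2_{\mathbb L^2}=0$. By (\ref{mom}), $w(\sigma)\ge e^{-L}$ outside an event of probability at most $C/L$. So for every $\kappa>0$,
\begin{equation}\label{iter}
\lim_n\limsup_m\PP\Big(|u_n(\sigma)-u_m(\sigma)|^2+\int_0^\sigma\|b_n-b_m\|^2dt>\kappa\Big)=0 .
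\end{equation}

Let $\theta_m\le\tau_m$ be the time at which $u_m$ leaves $D_1$, capped at $T$. On $\{\tau_n<\theta_m\}$ we have $\sigma=\tau_n$, $u_n(\sigma)\notin D_2$ and $u_m(\sigma)\in D_1$. By (\ref{iter}), the probability of this event tends to zero in the iterated limit. Outside it $\theta_m\le\sigma$, and
$$\|g_m-b_m\|_{L^2(0,\theta_m)}\le2\|b_m-b_n\|_{L^2(0,\sigma)}+\|\Pi_mb_n-b_n\|_{L^2(0,T)} .$$
For fixed $n$, the last term tends to zero almost surely as $m\to\infty$. Thus $\int_0^{\theta_m}\|g_m-b_m\|^2\to0$ in probability, and by (\ref{mom}) also in mean. It follows that
$$\limsup_m\EE\int_0^{\theta_m}\|\lambda g_m-\eps b_m\|^2dt\le C(\eps-\lambda)^2,$$
with $C$ independent of $\lambda$. Take $\lambda$ close to $\eps$, then $m$ large, and put $u=u_m$, $G=\lambda g_m$. \qed

\subsection{The proof of the main result: part two}

We now show that the approximate solutions converge. Let $(u_k,G_k,\theta_k)$ be given by Proposition \ref{approx} with $\eta=1/k$. By Lemma \ref{apriori}, the variables $\int_0^{\theta_k}\Lambda(u_k)$ are bounded in $L^2(\Omega)$.

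\smallskip\emph{Step 1: the Cauchy property.} Lemma \ref{gron} applies on $[0,\theta_k\wedge\theta_l]$ to $S=|u_k-u_l|^2$, with
$$K=\Lambda(u_k)+\Lambda(u_l),\qquad q=d(u_k,u_l),\qquad\varrho=\|G_k-G_l\|^2-\delta\|B(u_k)-B(u_l)\|^2 .$$
By the Cauchy--Schwarz inequality, $\EE\int|\varrho|\le C(k^{-1/2}+l^{-1/2})$. Hence, as $k,l\to\infty$,
\begin{equation}\label{cauchy}
\sup_{t\le\theta_k\wedge\theta_l}|u_k-u_l|\to0\ \text{ in probability},\qquad\EE\int_0^{\theta_k\wedge\theta_l}d(u_k,u_l)dt\to0 .
\end{equation}
For the second statement we also used the upper bound in (\ref{d1}) and the $L^2(\Omega)$ bound.

\smallskip\emph{Step 2: the limit.} Pass to a subsequence such that $\sum_k\sup_{t\le\theta_k\wedge\theta_{k+1}}|u_k-u_{k+1}|<\infty$ a.s. Put $u(t)=\lim_ku_k(t\wedge\theta_k)$ where the limit exists, and let $u(t)$ be a fixed point outside $D_2$ elsewhere. The process $u$ is progressive, so $\theta=\inf\{t:u(t)\notin D_0\}\wedge T$ is a stopping time.

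Put $r=\dist(D_0,H\setminus D_1)$. For a given $\omega$, choose $k_0$ such that the tail of the series from $k_0$ on is less than $r/4$. Let $\sigma$ be the first time at which $\dist(u_{k_0},H\setminus D_1)\le r/2$, capped at $T$. By induction, for all $k\ge k_0$ we have $\theta_k\ge\sigma$ and $|u_k-u_{k_0}|<r/4$ on $[0,\sigma]$. So $u_k\to u$ uniformly on $[0,\sigma]$, and $u(\sigma)\notin D_0$ if $\sigma<T$. Therefore, almost surely, $\theta\le\theta_k$ for all large $k$ and $u_k\to u$ uniformly on $[0,\theta]$.

\smallskip\emph{Step 3: identification.} Let $S=\{(\omega,t):t\le\theta(\omega)\}$. For $t>\theta_k$, set $u_k(t)$ equal to a fixed element of $V\cap D_1$. Since $\PP(\theta_k<\theta)\to0$, (\ref{cauchy}), (\ref{d1}) and the $L^2(\Omega)$ bound give $\int_Sd(u_k,u_l)\to0$ as $k,l\to\infty$. By (\ref{d2}), $\{\Lambda(u_k)\}$ is uniformly integrable on $S$, so Lemma \ref{minty} applies.

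Take $v=u_l$ in (\ref{mlim}) and let $l\to\infty$. The left side tends to zero, because $|m_\delta|\le d$. Expanding the integral on the right shows that it tends to $\Delta$. Thus $2\Delta=0$, and so $\mathcal A=A(u)$ and $\mathcal B=B(u)$ on $S$.

In particular, $\one_{[0,\theta\wedge\theta_k]}G_k\wto\eps\one_{[0,\theta]}B(u)$ in $\mathbb L^2$. The It\^o integral is linear and bounded, hence weakly continuous. We may therefore pass to the weak limit in $L^1(\Omega)$ in the equation for $(u_k(t\wedge\theta\wedge\theta_k),e_i)$. This shows that $u$ solves (\ref{spde}) until it leaves $D_0$, which was an arbitrary $\delta$-cell containing $x$.

\smallskip\emph{Step 4: conclusion.} Lemma \ref{gron} with $\varrho=0$ shows that two local solutions agree as long as both are defined and remain in a given cell. Take an increasing sequence of $\delta$-cells that contain $x$ and exhaust $\OO_\delta$. The corresponding solutions are consistent. Let $\zeta$ be the supremum of their exit times, with $\inf\emptyset=\infty$. Every compact subset of $\OO_\delta$, and in particular the range of any local solution, lies in one of these cells. This gives (i)--(iii).

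Under (G), all balls are cells. The process $e^{-\int_0^tf}(1+|u^\eps_t|^2)$, stopped on leaving $\BB(0,R)$, is a supermartingale. Hence $\PP(\zeta\le T)\le CR^{-2}$ for all large $R$. Theorem \ref{wp} is proved. \qed

\section{Part B: large deviations}

\subsection{Hypotheses and Main Results}

We consider two local hypotheses. The second is stronger and gives a finer topology.
\begin{itemize}
\item[{\bf(L)}] Every point of $H$ lies in a good ball.
\item[{\bf(L$^+$)}] Every point of $H$ lies in a good ball on which (H2) holds in the stronger form
\begin{equation}\label{strong}
m_\delta(u,v)+c\|u-v\|_V^\alpha\le\big(f(t)+C\|u\|_V^\alpha+C\|v\|_V^\alpha\big)|u-v|^2 .
\end{equation}
\end{itemize}
Under (L) we take $\mathcal E=C([0,T],H)$. Under (L$^+$) we may instead take $\mathcal E=C([0,T],H)\cap L^\alpha([0,T],V)$. In that case, all good balls and cells mentioned in this section are understood to satisfy (\ref{strong}). A \emph{cell} is a $\delta$-cell for some $\delta$. Every compact subset of $H$ lies in a cell.

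Adjoin to $\mathcal E$ an isolated point $\partial$. We use the metric $\rho(\phi,\psi)=1\wedge\|\phi-\psi\|_{\mathcal E}$, with $\rho(\phi,\partial)=1$. Let $u^{\eps,x}$ be the solution of Theorem \ref{wp} if $\zeta=\infty$. Put $u^{\eps,x}=\partial$ if $\zeta\le T$ or $x\notin\OO_{\eps^2}$. We may and do assume that $\mathcal F_t$ is the augmented filtration of $W$.

By Proposition \ref{det}, equation (\ref{skel}) has a unique maximal solution $Y^{x,h}$. Either it is \emph{global}, that is, it belongs to $\mathcal E$, or it \emph{explodes}, in which case it leaves every cell and its range is not relatively compact. Define
$$I_x(\phi)=\inf\{\JJ(h):Y^{x,h}=\phi\}\quad(\phi\in\mathcal E),\qquad I_x(\partial)=\infty,$$
with $\inf\emptyset=\infty$, and put $\Phi_x(s)=\{I_x\le s\}$.

\begin{theorem}\label{main}
Assume (L) or (L$^+$), and let $x\in H$. The following are equivalent.
\begin{itemize}
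\item[(i)] $Y^{x,h}$ is global for every $h\in L^2([0,T],U)$.
\item[(ii)] $I_x$ is a rate function, and $u^{\eps,x}$ satisfies the LDP on $\mathcal E\cup\{\partial\}$ with rate function $I_x$.
\item[(iii)] $u^{\eps,x}$ satisfies the LDP on $\mathcal E\cup\{\partial\}$ with some rate function that is infinite at $\partial$.
\end{itemize}
\end{theorem}

In particular, (i) implies that $\eps^2\log\PP(u^{\eps,x}=\partial)\to-\infty$. If (\ref{spde}) has global solutions for small $\eps$, they agree with $u^{\eps,x}$ outside this event. They therefore satisfy the LDP on $\mathcal E$ itself.

\begin{theorem}\label{unif}
Assume (L) or (L$^+$). Let $K\subseteq H$ and $N>0$, and suppose that $Y^{x,h}$ is global whenever $x\in K$ and $\JJ(h)\le N$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $K$ is compact;
\item[(b)] every ball is good, and these paths $Y^{x,h}$ are uniformly bounded in $H$.
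\end{itemize}
Then $\Phi_x(s)$ is compact for $x\in K$ and $s\le N$. For all $\eta,\gamma>0$ there is $\eps_0>0$ such that (\ref{low}) and (\ref{up}) hold with $X^\eps=u^{\eps,x}$ and $I=I_x$, for all $\eps<\eps_0$ and all $x\in K$.
\end{theorem}

By Proposition \ref{cont} below, Theorem \ref{unif} applies to $K=\{x\}$ and some $N>0$ as soon as the noiseless solution $Y^{x,0}$ is global.

\begin{corollary}\label{cor}
Assume (G). For $\eps^2\le\delta$, equation (\ref{spde}) has a unique global solution. These solutions satisfy the LDP on $C([0,T],H)$ with rate function $I_x$, and (\ref{low}), (\ref{up}) hold uniformly for $x$ in bounded sets. This applies under the hypotheses of either of Theorems 3.5 and 4.3 of \cite{PSZZ}, with no compactness assumption.
\end{corollary}

\pf By (G) and (\ref{young}), $1+|Y^{x,h}_t|^2\le(1+|x|^2)\exp(\|f\|_{L^1}+2\JJ(h)/\delta)$. All balls are cells, so $Y^{x,h}$ is global. Apply Theorems \ref{wp}, \ref{main} and \ref{unif}, and Remark \ref{source}. \qed

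For the proofs we note that, under (L$^+$), on every cell
\begin{equation}\label{d3}
\|u-v\|_V^\alpha\le C\,d(u,v).
\end{equation}
With $r_0$ as in Lemma \ref{cell}, this follows from (\ref{strong}) and (\ref{d1}) if $|u-v|<r_0$, and from (\ref{d1}) alone otherwise. So for either choice of $\mathcal E$, two paths in a cell are close in $\mathcal E$ when $\sup_t|u-v|$ and $\int_0^Td(u,v)dt$ are small.

\subsection{Skeleton equations}

\begin{proposition}\label{cont}
Let $x_n\to x$ in $H$ and $h_n\wto h$ in $L^2([0,T],U)$. Suppose that $Y=Y^{x,h}$ is global. Then $Y_n=Y^{x_n,h_n}$ is global for large $n$, and $Y_n\to Y$ in $\mathcal E$.
\end{proposition}

\pf Choose $\delta$-cells $D'\Subset D$ such that $Y$ stays in $D'$. Let $\tau_n$ be the time at which $Y_n$ leaves $D$, capped at $T$. By Lemma \ref{apriori}, $\int_0^{\tau_n}\Lambda(Y_n)\le C$. The chain rule, (\ref{young}) and Gronwall's inequality give
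\begin{equation}\label{stab}
\sup_{t\le\tau_n}|Y_n-Y|^2+\int_0^{\tau_n}d(Y_n,Y)dt\le C\Big(|x_n-x|^2+\sup_{t\le\tau_n}|R_n(t)|\Big),
\end{equation}
where $R_n(t)=\int_0^t\big(B(Y)(h_n-h),Y_n-Y\big)ds$.

Replacing $B(Y)$ by $P_kB(Y)$ changes $R_n$ by at most $C\|P_k^\perp B(Y)\|_{L^2(0,T)}$. This is small for large $k$, uniformly in $n$. What remains is $\sum_{i\le k}\int_0^t\xi_{n,i}'\,y_{n,i}\,ds$, where
$$\xi_{n,i}(t)=\int_0^t\big(h_n-h,B(Y)^*e_i\big)_Uds,\qquad y_{n,i}=(Y_n-Y,e_i).$$
For fixed $i$, the functions $\xi_{n,i}$ are equicontinuous and tend to zero pointwise, hence uniformly. By (\ref{growth}), the $y_{n,i}$ are bounded and have bounded variation on $[0,\tau_n]$, uniformly in $n$. Integration by parts shows that each term tends to zero uniformly in $t$.

So the right side of (\ref{stab}) tends to zero. Since $D'\Subset D$, the path $Y_n$ does not leave $D$ when $n$ is large. The result follows. \qed

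\subsection{The proof of the main result: part one}

Following \cite{MSZ}, we compare the controlled stochastic equation with the skeleton equation driven by the same control.

\begin{proposition}\label{close}
Let $D'\Subset D$ be $\delta$-cells and let $N,\eta>0$. There is a function $\omega(\eps)$, tending to zero with $\eps$, with the following property. Let $\eps^2\le\delta/2$ and $x\in D'$. On any stochastic basis, let $h$ be progressive with $\JJ(h)<\infty$ a.s., and let $X$ solve
\begin{equation}\label{ctrl}
dX=\big(A(X)+B(X)h\big)dt+\eps B(X)dW,\qquad X_0=x,
\end{equation}
until it leaves $D$. Then, outside an event of probability at most $\omega(\eps)$, the following holds: if $\JJ(h)\le N$ and $Y^{x,h}$ stays in $D'$ on $[0,T]$, then $X$ stays in $D$ on $[0,T]$ and $\rho(X,Y^{x,h})<\eta$.
\end{proposition}

\pf Let $Y$ be $Y^{x,h}$ stopped on leaving $D$. It is adapted by Proposition \ref{det}. Let $\sigma$ be the first time at which $X$ or $Y$ leaves $D$ or $\frac12\int_0^t\|h\|^2$ exceeds $N$, capped at $T$. By Lemma \ref{apriori}, $\EE\int_0^\sigma(\Lambda(X)+\Lambda(Y))\le C_{D,N}$.

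By It\^o's formula and (\ref{young}), Lemma \ref{gron} applies on $[0,\sigma]$ to $S=|X-Y|^2$, with
$$K=\Lambda(X)+\Lambda(Y)+\delta^{-1}\|h\|^2,\qquad q=d(X,Y),\qquad\varrho\le\eps^2\Lambda(X).$$
For all $\kappa,L>0$ we get
$$\PP\Big(\sup_{t\le\sigma}\Big[|X_t-Y_t|^2+\int_0^td(X,Y)ds\Big]\ge\kappa\Big)\le C_{D,N}\Big(\frac1L+\frac{\eps^2e^L}{\kappa}\Big).$$
Take $L=\log(1+1/\eps)$, so that the right side tends to zero. Take $\kappa<\dist(D',H\setminus D)^2$, and small enough in terms of $\eta$ and (\ref{d3}).

Suppose that the event above does not occur, that $\JJ(h)\le N$, and that $Y$ stays in $D'$. Then $X$ stays in $D$ on $[0,\sigma]$. Hence $\sigma=T$ and $\rho(X,Y)<\eta$. \qed

\subsection{The proof of the main result: part two}

\noindent{\bf Proof of Theorem \ref{unif}}. The set $\{\JJ\le s\}$ is compact and metrizable in the weak topology. Let $x\in K$ and $I_x(\phi)\le N$. Proposition \ref{cont}, applied to a weakly convergent minimizing sequence, shows that the infimum defining $I_x(\phi)$ is attained. Hence $\Phi_x(s)=\{Y^{x,h}:\JJ(h)\le s\}$ for $s\le N$, and this set is compact.

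All paths $Y^{x,h}$ with $x\in K$ and $\JJ(h)\le N$ stay in one cell $D'$. In case (a) this holds because they form a compact set, by Proposition \ref{cont}. In case (b) a large ball will do. Fix $\delta$-cells $D'\Subset D$, and let $\omega$ be given by Proposition \ref{close}. For $\eps^2\le\delta/2$, the maximal solution of (\ref{spde}) is defined until it leaves $D$.

\smallskip\emph{Lower bound.} Let $\phi=Y^{x,h}$ with $\JJ(h)=I_x(\phi)\le N$. Let $\QQ$ be the Girsanov measure under which $\tilde W=W-\eps^{-1}\int_0^\cdot h\,dt$ is a Wiener process. Under $\QQ$, the solution of (\ref{spde}) solves (\ref{ctrl}) driven by $\tilde W$. So $E=\{\rho(u^{\eps,x},\phi)<\eta\}$ satisfies $\QQ(E)\ge3/4$ once $\omega(\eps)\le1/4$. By Chebyshev's inequality, $\QQ\big(\int_0^T(h,d\tilde W)>2\sqrt{2N}\big)\le1/4$. Therefore
\begin{equation}\label{lb}
\PP(E)=\EE_\QQ\Big[\one_E\exp\Big(-\frac1\eps\int_0^T(h,d\tilde W)-\frac{\JJ(h)}{\eps^2}\Big)\Big]\ge\frac12\exp\Big(-\frac{\JJ(h)+2\eps\sqrt{2N}}{\eps^2}\Big).
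\end{equation}
This proves (\ref{low}) uniformly.

\smallskip\emph{Upper bound.} Let $E=\{\rho(u^{\eps,x},\Phi_x(s))\ge\eta\}$, and suppose that $\PP(E)>e^{-(s-\gamma)/\eps^2}$. Then $\gamma<s\le N$. Apply Lemma \ref{foll} with $\beta=\gamma/(2N)$, and put $h=\eps\theta$. Under $\QQ$, the solution of (\ref{spde}) solves (\ref{ctrl}) driven by $\tilde W$, and $\EE_\QQ\JJ(h)\le s-\gamma$. Markov's inequality gives $\QQ(\JJ(h)>s)\le1-\gamma/s\le1-2\beta$. Hence
$$\QQ\big(E\cap\{\JJ(h)\le s\}\big)\ge\beta .$$
On this event $Y^{x,h}$ belongs to $\Phi_x(s)$ and stays in $D'$, while $\rho(u^{\eps,x},Y^{x,h})\ge\eta$. Proposition \ref{close} gives $\beta\le\omega(\eps)$. This is false for $\eps$ below a threshold independent of $x$ and $s$, which proves (\ref{up}). \qed

\noindent{\bf Proof of Theorem \ref{main}}. That (i) implies (ii) follows from Theorem \ref{unif} with $K=\{x\}$ and the criterion of Section 2. Clearly (ii) implies (iii).

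Assume (iii), with rate function $I$, and suppose that $Y=Y^{x,h}$ explodes at a time $t^*\le T$. The set $\{I\le\JJ(h)\}$ is a compact subset of $\mathcal E$. Hence
$$\Gamma=\{\phi(s):s\le T,\ I(\phi)\le\JJ(h)\}$$
is compact in $H$. Fix $t<t^*$ and $\eta\in(0,1)$, and consider the closed set
$$F=\{\partial\}\cup\Big\{\phi\in\mathcal E:\sup_{s\le t}|\phi(s)-Y(s)|\le\eta\Big\}.$$
The proof of (\ref{lb}) only used that the single path $Y^{x,h}$ stays in a cell. It therefore applies on $[0,t]$, and gives $\liminf_{\eps\to0}\eps^2\log\PP(u^{\eps,x}\in F)\ge-\JJ(h)$. By the upper bound in the LDP, $\inf_FI\le\JJ(h)$. The infimum is attained, at a point other than $\partial$. Thus $\dist(Y(t),\Gamma)\le\eta$.

Since $t$ and $\eta$ were arbitrary, $Y([0,t^*))\subseteq\Gamma$. This contradicts explosion. \qed

\begin{remark}\rm
As in \cite{Th}, one may add a vanishing drift, such as an It\^o--Stratonovich correction. Replace $A$ in (\ref{spde}) by hemicontinuous maps $A_\eps$. Suppose that each point lies in a ball that is good for $(A,B)$ and for $(A_\eps,B)$, for all small $\eps$, with the same $\delta,c,C,f$. Suppose also that on this ball
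$$|\la A_\eps(v)-A(v),w\ra|\le o(1)\,\big(f+\|v\|_V^\alpha+\|w\|_V^\alpha\big),\qquad|w|\le1,$$
where $o(1)$ depends only on $\eps$ and the ball. Then Theorems \ref{main} and \ref{unif}(a) hold with the same $I_x$. In Proposition \ref{close} one forms $d$ with $A_\eps$, and $\varrho$ gains the term $2\la A_\eps(Y)-A(Y),X-Y\ra$, whose absolute value has expected integral $o(1)$. One lets $\eps\to0$ before $L\to\infty$. The rest of the proof is unchanged.
\end{remark}

\section{Applications}

In strongly monotone problems, (H3) holds automatically on small balls, whatever the sign of the nonlinearity. The use of small balls to absorb critical terms is familiar from \cite{AV}.

\begin{lemma}\label{auto}
Suppose that on every ball (\ref{growth}) holds, and (\ref{strong}) holds for some $\delta>0$. Then (L$^+$) holds. Moreover, $Y^{x,h}$ is global if it is bounded in $L^\infty(H)\cap L^\alpha(V)$ on its interval of existence.
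\end{lemma}

\pf Fix $x$ and the constants of $\BB(x,1)$. For $r\le1$ and $u,v\in V\cap\BB(x,r)$, (\ref{strong}) gives
$$m_\delta(u,v)\le-c\,2^{1-\alpha}\|u\|_V^\alpha+c\|v\|_V^\alpha+4r^2\big(\Lambda(u)+\Lambda(v)\big).$$
By (\ref{split}), (\ref{growth}) and Young's inequality, the left side of (H3) is at most $m_\delta(u,v)+\eta\Lambda(u)+C_\eta\Lambda(v)$. Take $r$ and $\eta$ small. For the last assertion, (\ref{dec}) and Lemma \ref{ito}(a) show that the path has a limit in $H$ at the end of its interval of existence. So its range is relatively compact. \qed

\begin{example}[$p$-Laplace equation on an arbitrary domain]\rm
Let $\mathcal D\subseteq\RR^n$ be any open set, and let $p\ge2$, $p>n$. With a real Brownian motion $\beta$ and zero boundary values, consider
$$du=\big[\nabla\cdot(|\nabla u|^{p-2}\nabla u)+g(u)\big]dt+\eps|\nabla u|^{p/2}d\beta .$$
Assume that $g\in C^1(\RR)$, $g(0)=0$ and $|g'(s)|\le C(1+|s|^\gamma)$, with $\gamma=p+2p/n-2$. Let $H=L^2(\mathcal D)$ and $\alpha=p$, and let $V$ be the completion of $C_c^\infty(\mathcal D)$ under $\|u\|_{L^2}+\|\nabla u\|_{L^p}$.

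The Gagliardo--Nirenberg inequality gives $\|u\|_{L^\infty}^\gamma\le C\|\nabla u\|_{L^p}^p\|u\|_{L^2}^{\gamma-p}$. So on balls of $H$,
$$\|g(u)-g(v)\|_{L^2}\le C\big(1+\|u\|_V^p+\|v\|_V^p\big)\|u-v\|_{L^2}.$$
We also have the standard inequality
$$\big(|\xi|^{p/2}-|\xi'|^{p/2}\big)^2+|\xi-\xi'|^p\le C_p\big(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi'\big)\cdot(\xi-\xi'),\qquad\xi,\xi'\in\RR^n .$$
These give (H1), (\ref{growth}) and (\ref{strong}). By Lemma \ref{auto}, Theorems \ref{wp}, \ref{main} and \ref{unif}(a) apply with $\mathcal E=C([0,T],H)\cap L^p([0,T],V)$. If in addition $sg(s)\le Cs^2$, then
$$\frac d{dt}\|Y\|_{L^2}^2+\|\nabla Y\|_{L^p}^p\le(C+h_t^2)\|Y\|_{L^2}^2 .$$
In that case no skeleton explodes, and the LDP holds. For $\mathcal D=\RR^n$ and $p>2$, this equation lies outside the settings of \cite{PSZZ}, \cite{TV} and \cite{Th}.
\end{example}

\begin{example}[The critical variational setting]\rm
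Let $V$ be a Hilbert space, let $\alpha=2$, and write $\|\cdot\|_a$ for the norm of $V_a=[V^*,V]_a$. In \cite{Th} the coefficients have the form
$$A(u)=-A_0(u)u+\sum_i\big(F_i(u)+f_i\big),\qquad B(u)=B_0(u)u+G(u)+g .$$
On balls of $H$, the operators $A_0(u)\in L(V,V^*)$ and $B_0(u)\in L(V,L_2(U,H))$ are bounded and Lipschitz in $u\in H$, and $\la A_0(u)w,w\ra\ge c\|w\|_V^2-C|w|^2$. Each $F=F_i$ satisfies $\|F(0)\|_a\le C$ and
$$\|F(u)-F(v)\|_a\le C\big(1+\|u\|_b+\|v\|_b\big)^\nu\|u-v\|_b,\qquad(1+\nu)(2b-1)\le1+2a,$$
for some $a\in[0,\frac12]$, $b\in(\frac12,1]$ and $\nu>0$. The map $G$ satisfies a finite sum of such bounds in $L_2(U,H)$, with $a=0$ in the condition on the exponents. Finally, $f_i\in L^{2/(1+2a)}(V_a)$ and $g\in L^2(L_2(U,H))$.

Put $w=u-v$ and $\Theta=1+\|u\|_V+\|v\|_V$. The inequality $\|w\|_b\le C|w|^{2-2b}\|w\|_V^{2b-1}$, used for $b$ and for $1-a$, gives
$$|\la F(u)-F(v),w\ra|\le C\big(\Theta|w|\big)^{2(1-b+a)}\|w\|_V^{2(b-a)}\le\eta\|w\|_V^2+C_\eta\Theta^2|w|^2 .$$
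In the same way, $\|B(u)-B(v)\|^2\le C\|w\|_V^2+C\Theta^2|w|^2$. Also $|\la(A_0(u)-A_0(v))v,w\ra|\le C\Theta|w|\,\|w\|_V$. Thus (\ref{strong}) holds for small $\delta$. For a suitable weight and any $w\in V$,
$$|\la F(u)+f_i,w\ra|\le\big(\Lambda(u)|w|\big)^{2a}\big(\Lambda(u)^{1/2}\|w\|_V\big)^{1-2a},$$
which yields (\ref{growth}).

By Lemma \ref{auto}, the LDP holds in $C([0,T],H)\cap L^2([0,T],V)$ if and only if no skeleton explodes. The a priori bound for the skeleton equation assumed in \cite{Th} rules out explosion. The two assumptions made there on the stochastic equations are therefore not needed. The main theorem of \cite{TV} is a special case.
\end{example}

We end with two examples that mark the limits of the theory. The first is a variant of the Peano phenomenon for small noise, studied in \cite{BB}.

\begin{example}[The exponent in (H2) cannot be increased]\rm
Fix $\nu>0$, $T=1$ and $\alpha=2$. Let $H=\ell^2\times\RR^2$ and $V=V_0\times\RR^2$, where $\|z\|_{V_0}^2=\sum_kkz_k^2$. The embedding is compact. For $u=(z,q,y)$ consider
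$$dz_k=-kz_k\,dt,\qquad dq=\eps\,d\beta,\qquad dy=\big[F(\|z\|_{V_0},y)+|q|\big]dt,$$
where $F(s,y)=\min\{(1+s)^{2+\nu}y^+,\sqrt{y^+}\}$. We have $|F|\le1+|y|$, $|\partial_yF|\le(1+s)^{2+\nu}$ and $|\partial_sF|\le2+\nu$. So all of (G) holds, except that (H2) is replaced by
$$m_\delta(u,v)\le C\big(1+\|u\|_V^{2+\nu}\big)|u-v|^2 .$$

Take $q_0=y_0=0$ and $z_k(0)=Lk^{-(1+\gamma)/2}$, with $\gamma=\nu/(2+\nu)$. Then $s(t)=\|z(t)\|_{V_0}$ satisfies $s(t)^2\ge cL^2t^{\gamma-1}$. For large $L$ this gives $s(t)^{2+\nu}\ge2/t$, so that $F(s(t),y)=\sqrt y$ whenever $y\ge t^2/4$.

A solution $y$ exists for each path of $\beta$, by Carath\'eodory's theorem, and every solution satisfies $y(t)\ge\eps\int_0^t|\beta|$. By Brownian scaling, $\PP(\eps\int_0^t|\beta|\ge t^2/4)\to1$ as $t\to0$. So almost surely $y(t_j)\ge t_j^2/4$ along a sequence $t_j\downarrow0$. The function $F(s(t),\cdot)$ is uniformly Lipschitz on $[t_j,1]$. Comparison with the solution $t^2/4$ of $y'=F(s(t),y)$ gives $y(t)\ge t^2/4$ for all $t$.

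Thus $y'=\sqrt y+\eps|\beta|$. For two solutions, $|y-\tilde y|/t$ is nonincreasing and tends to zero as $t\downarrow0$, so they coincide. The SPDE is therefore well posed for every $\eps>0$, and $y(1)\ge1/4$ almost surely. However, $(z,0,0)$ solves the skeleton equation with $h=0$, and it has a neighbourhood of probability zero for every $\eps$. The large deviation lower bound with the rate function given by the skeleton equation fails.
\end{example}

\begin{example}[The finer topology needs more than (G)]\rm
Let $H=U=\ell^2$, $\|z\|_V^2=\sum_kk^2z_k^2$, $\alpha=2$, $T=1$ and $x=0$. Let $-A$ be the derivative of the convex function $\frac12\big((\|z\|_V-1)^+\big)^2$ on $V$, and let $Be_k=e_k/k$ for the standard basis. Then (G) holds. The constant control $h=e_k$ has $\JJ(h)=1/2$ and produces $Y_k(t)=te_k/k$, with $\|Y_k(t)\|_V=t$. These paths tend to zero in $C([0,1],H)$ but not in $L^2([0,1],V)$. So $\Phi_0(1/2)$ is not compact in $L^2([0,1],V)$.
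\end{example}

Our results do not cover equations that satisfy only the generalized monotonicity condition (H2') of \cite{PSZZ}, such as the convection diffusion equation treated there by a separate argument. The first counterexample satisfies (H2'), so some further assumption is unavoidable in that class.

\end{document}
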